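\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[ruled]{algorithm2e}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dcs}{$ab$-\textsc{DCS}\xspace}
\newcommand{\conn}{$st$-\textsc{DCSConn}\xspace}
\newcommand{\yes}{\textsc{Yes}\xspace}
\newcommand{\no}{\textsc{No}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{A Short Proof that Degree-constrained Subgraph\\ Reconfiguration is in P}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two subgraphs of a graph whose degrees lie within given lower and upper
bounds. M\"uhlenthaler proved that one can decide in polynomial time whether the
first can be turned into the second, one edge at a time, while keeping the degrees
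within their bounds and the number of edges above a threshold. We give a short
proof of this theorem. Once the vertices with equal bounds have been removed, there
is only one obstruction: an edge that has to change, although each of its ends has
the same degree in all sufficiently large solutions. This can be tested by solving
two degree-constrained subgraph problems per vertex.
\end{abstract}

\section{Introduction}

In a reconfiguration problem we are given two solutions of a combinatorial problem,
and we want to know whether a sequence of small changes leads from one to the other
without leaving the set of solutions. This can be hard even when solutions are easy
to find; see the surveys~\cite{Heuvel,Nishimura}. An early positive result, due to
Ito et al.~\cite[Proposition~2]{Ito}, is that the question is tractable for
matchings.

This paper concerns the extension from matchings to degree-constrained subgraphs.
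An instance of the $(a,b)$-degree-constrained subgraph problem (\dcs) consists of a
simple graph $G=(V,E)$ and integer bounds $a(v)$, $b(v)$ for each vertex $v$. A
\emph{solution} is a set $X\subseteq E$ with at least $a(v)$ and at most $b(v)$
edges at each vertex $v$. In polynomial time one can find a solution of maximum
cardinality or determine that there is no solution~\cite{Shiloach,Gabow}. This is
the only result that we use without proof. The reconfiguration problem reads as
follows.

\begin{definition}[\conn]\mbox{}\newline
\emph{INSTANCE:} Two solutions $M$ and $N$ of an \dcs instance $(G,a,b)$, and an
integer $k\ge1$.\newline
\emph{QUESTION:} Is there a sequence of solutions from $M$ to $N$, each with at
least $\min\{|M|,|N|\}-k$ edges, in which consecutive members differ in exactly one
edge?
\end{definition}

We give a new proof of the following theorem.

\begin{theorem}[M\"uhlenthaler~\cite{Muehlenthaler}]\label{thm:main}
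There is a polynomial-time algorithm for \conn.
\end{theorem}

As in~\cite{Muehlenthaler}, the algorithm returns a sequence of $O(|E|^2)$ steps for
a \yes-instance and a certificate for a \no-instance. The original proof, which is
the only one we know of, sorts alternating trails into five types by their length
and by the bounds that are tight along them. It needs separate criteria for two
kinds of tight cycles, and it ends with four cases according to $k$ and the sizes of
$M$ and $N$. We need none of these distinctions. We show that the degree vector of
\emph{every} sufficiently large solution can be reached from $M$, and deduce a
single criterion for all instances (Theorem~\ref{thm:criterion}).

Several ingredients come from earlier work. Discarding vertices with equal bounds,
cutting trails recursively, and using \dcs instances to test whether a degree can
change all appear in~\cite{Muehlenthaler}. The idea of freeing a vertex of a cycle
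by a detour, switching the cycle, and undoing the detour is from~\cite{Ito} and is
also used in~\cite{Muehlenthaler}. Our criterion extends the one in~\cite{Ito} for
maximum matchings, which is based on the vertices missed by some maximum matching.
Treating degree vectors first and cycles afterwards has a parallel for orientations
in~\cite{Hatanaka}. The trail decomposition in Section~\ref{sec:notation} is
classical.

\section{Notation}\label{sec:notation}

For $X\subseteq E$, let $\delta_X(v)$ be the number of edges of $X$ at $v$. We call
$\delta_X$ the \emph{degree vector} of $X$. It determines both $|X|$ and whether $X$
is a solution. The bounds $a(v)$ and $b(v)$ may be arbitrary integers, since values
outside $[0,\delta_E(v)]$ can be discarded from the interval $[a(v),b(v)]$ before an
\dcs algorithm is called. We write $\sd$ for symmetric difference. To \emph{flip} a
set $T$ of edges is to pass from $X$ to $X\sd T$.

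A \emph{trail} $T=v_0v_1\dots v_t$ is a walk of length $t\ge1$ with no repeated
edge, and we also write $T$ for its edge set. Its \emph{ends} are $v_0$ and $v_t$.
It is \emph{$X$-alternating} if its edges are alternately inside and outside $X$.
When such a trail is flipped, the effects of consecutive edges cancel at the vertex
between them. What remains is a contribution of the first edge at $v_0$ and one of
the last edge at $v_t$, each equal to $+1$ if that edge is added and $-1$ if it is
removed. So the degree vector is unchanged exactly when $v_0=v_t$ and $t$ is even.
We then call the trail \emph{neutral}. Flipping any alternating trail of even length
preserves $|X|$.

Let $X,Y\subseteq E$. At each vertex $v$, form as many disjoint pairs as possible,
each consisting of an edge of $X-Y$ and an edge of $Y-X$ at $v$. Linking paired edges
partitions $X\sd Y$ into $X$-alternating trails, which we call a
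\emph{decomposition} of $X\sd Y$. A chain of links that closes up is a neutral
trail, and every other chain has an unpaired edge at each end. There are
$|\delta_X(v)-\delta_Y(v)|$ unpaired edges at $v$, and flipping any of them moves the
degree of $v$ one unit towards $\delta_Y(v)$. Consequently:
\begin{equation}\label{eq:dec}
\text{if $X$ and $Y$ are solutions, then flipping any of these trails in $X$, in any
number, gives a solution.}
\end{equation}
If $\delta_X=\delta_Y$, then no edge is unpaired and all the trails are neutral.

\section{Degree-constrained Subgraph Reconfiguration}

Fix an instance $(G,a,b,M,N,k)$ and put $\ell=\min\{|M|,|N|\}-k$. A \emph{move}
flips one edge and leads from one solution with at least $\ell$ edges to another. We
write $X\sim Y$ if a sequence of moves leads from $X$ to $Y$. Moves can be reversed,
so this relation is symmetric. A set $X\subseteq E$ is \emph{large} if it is a
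solution and $|X|>\ell$. This depends only on $\delta_X$. Since $k\ge1$, both $M$ and
$N$ are large.

We first describe the obstructions. Then we show how to give two large solutions the
same degree vector by moves inside their symmetric difference. Finally we use moves
outside it to get rid of the neutral trails that remain.

\subsection{Obstructions}\label{sec:obstructions}

No move can flip an edge at a vertex $v$ with $a(v)=b(v)$. If $M\sd N$ contains such
an edge, the answer is \no. Otherwise we delete all these vertices, and at each
remaining vertex we lower both bounds by the number of edges of $M$ that it has lost.
Every solution reachable from $M$ or $N$ loses the same edges, so the new instance,
with the same $k$, is equivalent. From now on we assume that
\begin{equation}\label{eq:gap}
a(v)<b(v)\qquad\text{for all }v\in V.
\end{equation}

Call a vertex \emph{rigid} if it has the same degree in all large solutions, whether
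or not they can be reached from $M$. Call an edge \emph{locked} if both of its ends
are rigid.

\begin{proposition}\label{prop:locked}
If $X$ and $Y$ are large and $X\sim Y$, then $X\sd Y$ contains no locked edge.
\end{proposition}

\begin{proof}
In a sequence of moves from $X$ to $Y$, a solution that is not large has exactly
$\ell$ edges, so its predecessor and successor are large. It therefore suffices to
treat the case $|X\sd Y|\le2$. As $G$ is simple, each edge of $X\sd Y$ then has an
end that lies on no other edge of $X\sd Y$. This end has different degrees in $X$ and
$Y$, so it is not rigid.
\end{proof}

\subsection{Internal Reconfiguration}

Assumption~\eqref{eq:gap} enters only through the next lemma.

\begin{lemma}\label{lem:cut}
Let $T=v_0\dots v_t$ be a non-neutral $X$-alternating trail such that $X$ and
$X\sd T$ are solutions. Suppose that $v_i\notin\{v_0,v_t\}$, and cut $T$ into
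$R=v_0\dots v_i$ and $S=v_i\dots v_t$. Then $X\sd R$ or $X\sd S$ is a solution.
\end{lemma}

\begin{proof}
The contributions at the two ends of $T$ do not cancel, so at every vertex other than
$v_i$ the degrees in $X\sd R$ and $X\sd S$ lie between those in $X$ and $X\sd T$. At
$v_i$ they are $\delta_X(v_i)+1$ and $\delta_X(v_i)-1$ in some order.
By~\eqref{eq:gap}, one of these two values is within the bounds.
\end{proof}

A \emph{hop} is a flip of an alternating trail of length one or two that leads from a
large solution to a large solution. (Flips of length two are known as hinge flips in
graph sampling~\cite{Amanatidis}.) A hop of length one is a move. A hop of length two
can be carried out by two moves: by Lemma~\ref{lem:cut} one of its edges can be
flipped first, and this leaves at least $\ell$ edges. Since $G$ is simple, the trail
of a hop is a path. Thus a hop changes the degrees of exactly its two ends, and each
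of its edges contains one of these ends.

\begin{lemma}\label{lem:trail}
Let $T=v_0\dots v_t$ be a non-neutral $X$-alternating trail such that $X$ and
$X\sd T$ are large. Then $X\sd T$ can be reached from $X$ by hops whose edge sets
partition $T$.
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=1$, flipping $T$ is a hop. Let $t\ge2$.

Suppose that there is an index $i$ such that $v_i\notin\{v_0,v_t\}$ and at least one
of $i$ and $t-i$ is even. Cut $T$ there into $R$ and $S$. One of the parts has even
length, so $X\sd R$ and $X\sd S$ have sizes $|X|$ and $|X\sd T|$ in some order. By
Lemma~\ref{lem:cut}, one of them, say $X\sd R$, is therefore large. Each part has
distinct ends, so we can apply induction to flip first $R$ and then $S$.

If $t$ is odd, then $i=1$ or $i=2$ is such an index, because $v_0,v_1,v_2$ are
distinct. So in the remaining case $t$ is even and $v_i\in\{v_0,v_t\}$ for every even
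$i$. For even $i$, flipping the first $i$ edges of $T$ then gives the degree vector
of $X$ if $v_i=v_0$, and that of $X\sd T$ if $v_i=v_t$. All these sets are large, so
we can hop along $T$ two edges at a time.
\end{proof}

\begin{lemma}\label{lem:degrees}
Let $X$ and $Y$ be large. Then edge-disjoint hops inside $X\sd Y$ lead from $X$ to a
solution $X'$ with $\delta_{X'}=\delta_Y$. In particular, if $\delta_X\ne\delta_Y$,
then $|X'\sd Y|<|X\sd Y|$.
\end{lemma}

\begin{proof}
Take a decomposition of $X\sd Y$ and flip its non-neutral trails one by one, starting
with those that increase the size. The final set $X'$ differs from $Y$ by neutral
trails only, so $\delta_{X'}=\delta_Y$. By~\eqref{eq:dec}, we have a solution after
each trail. The size first rises from $|X|$ and afterwards never rises again, ending
at $|X'|=|Y|$. Hence all these solutions are large, and Lemma~\ref{lem:trail} turns
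each flip into hops.
\end{proof}

\subsection{External Reconfiguration}

To flip a neutral trail, we attach a hop to it. The combined trail is not neutral,
so Lemma~\ref{lem:trail} applies. We find the hop with Lemma~\ref{lem:degrees}.

\begin{lemma}\label{lem:progress}
Let $X$ and $Y$ be large, and suppose that some edge of $D=X\sd Y$ is not locked. Then
there are large solutions $X'\sim X$ and $Y'\sim Y$ with $|X'\sd Y'|<|D|$. They can be
reached with $O(|E|)$ moves.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:degrees} we may assume that $\delta_X=\delta_Y$. Then every hop from
$X$ that uses no edge of $D$ is also a hop from $Y$. Performing it in both keeps the
degree vectors equal and the symmetric difference equal to $D$.

Let $U$ be the set of ends of the edges in $D$. Some vertex of $U$ is not rigid, so
there is a large $Z$ such that $\delta_Z$ and $\delta_X$ differ on $U$.
Lemma~\ref{lem:degrees} gives edge-disjoint hops from $X$ to a solution with degree
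vector $\delta_Z$. Let $P$ be the path of the first of these hops that has an end $v$
in $U$. The earlier hops use no edge of $D$, since each edge of a hop contains one of
its ends. We perform them in both $X$ and $Y$ and keep the names $X$ and $Y$ for the
results. Now flipping $P$ is a hop from $X$.

Suppose first that $P$ contains an edge of $D$. As $|P|\le2$, the sets $X\sd P$ and
$Y$ differ in $|D\sd P|\le|D|$ edges. Their degree vectors are different, so applying
Lemma~\ref{lem:degrees} to them gives the required $X'$, with $Y'=Y$.

Otherwise, a hop leads from $Y$ to $Y'=Y\sd P$. Since $\delta_X=\delta_Y$, a
decomposition of $D$ contains a neutral trail $C$ through $v$. Traversed from $v$,
this trail begins with an edge inside $X$ in one direction and with an edge outside
$X$ in the other. So we can follow $P$ to $v$ and continue around $C$ in such a way
that the combined trail is $X$-alternating. It has the same two distinct ends as $P$.
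Flipping it gives $X'=X\sd P\sd C$, which has the degree vector of $X\sd P$ and is
therefore large. By Lemma~\ref{lem:trail} we have $X\sim X'$, and $X'\sd Y'=D-C$.

In all cases each edge is flipped at most twice on the way to $X'$ and at most once on
the way to $Y'$.
\end{proof}

\subsection{Deciding Reconfigurability}

\begin{theorem}\label{thm:criterion}
Suppose that $a(v)<b(v)$ for all $v\in V$. Then $M\sim N$ if and only if $M\sd N$
contains no locked edge. In that case $O(|E|^2)$ moves suffice.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition~\ref{prop:locked}. Suppose that it holds.
By the same proposition, any two large solutions $X\sim M$ and $Y\sim N$ agree on all
locked edges. Starting from $(X,Y)=(M,N)$, we can thus apply Lemma~\ref{lem:progress}
until $X=Y$. This takes at most $|E|$ rounds of $O(|E|)$ moves each.
\end{proof}

\begin{algorithm}[ht]
\caption{\textsc{LockedEdgeTest}}
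\label{alg:test}
\DontPrintSemicolon
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\Input{\conn instance $(G,a,b,M,N,k)$}
\Output{\yes if $M\sim N$, and \no otherwise}
\lIf{an edge of $M\sd N$ has an end $v$ with $a(v)=b(v)$}{\Return \no}
Delete all vertices $v$ with $a(v)=b(v)$ as in Section~\ref{sec:obstructions}\;
$\ell\longleftarrow\min\{|M|,|N|\}-k$\;
\ForEach{$v\in V$}{
  Find a largest solution with degree at most $\delta_M(v)-1$ at $v$, if there is one\;
  Find a largest solution with degree at least $\delta_M(v)+1$ at $v$, if there is one\;
  Mark $v$ unless one of them has more than $\ell$ edges\;
}
\lIf{an edge of $M\sd N$ has two marked ends}{\Return \no}
\Return \yes\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider Algorithm~\ref{alg:test}. Since $M$ is large, a vertex $v$ is rigid exactly
when no large solution has a degree at $v$ other than $\delta_M(v)$. So the marked
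vertices are the rigid ones, and the answer is correct by
Section~\ref{sec:obstructions} and Theorem~\ref{thm:criterion}. Each maximization in
the loop is an \dcs instance with one bound changed, so the algorithm runs in
polynomial time.
\end{proof}

The algorithm solves at most $2|V|$ instances of \dcs, compared with $O(|V|\,|E|^2)$
in~\cite{Muehlenthaler}. For a \no-instance, the offending edge is a certificate that
can be checked in polynomial time. For a \yes-instance, the proofs above construct the
sequence of moves in polynomial time, because the solution $Z$ in
Lemma~\ref{lem:progress} can always be taken to be $M$ or one of the solutions found
in the loop.

We also recover the observation from~\cite{Muehlenthaler} that the answer is the same
for all $k\ge2$. Suppose that $\delta_Z(v)\ne\delta_M(v)$ for some solution $Z$ of any
size. Then some trail $T$ in a decomposition of $M\sd Z$ changes the degree of $v$.
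By~\eqref{eq:dec}, $M\sd T$ is a solution. It has at least $|M|-1$ edges, so it is
large whenever $k\ge2$. Hence the set of rigid vertices is the same for all $k\ge2$.

\begin{thebibliography}{9}

\bibitem{Amanatidis}
G.~Amanatidis and P.~Kleer.
\newblock Approximate sampling and counting of graphs with near-regular degree
intervals.
\newblock arXiv:2110.09068, 2021.

\bibitem{Gabow}
H.~N. Gabow.
\newblock An efficient reduction technique for degree-constrained subgraph and
bidirected network flow problems.
\newblock In \emph{Proc.\ 15th ACM Symposium on Theory of Computing}, pages 448--456,
1983.

\bibitem{Hatanaka}
T.~Hatanaka, F.~Hommelsheim, T.~Ito, Y.~Kobayashi, M.~M\"uhlenthaler, and A.~Suzuki.
\newblock Fixed-parameter algorithms for graph constraint logic.
\newblock arXiv:2011.10385, 2020.

\bibitem{Heuvel}
J.~van~den Heuvel.
\newblock The complexity of change.
\newblock In \emph{Surveys in Combinatorics 2013}, pages 127--160. Cambridge
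University Press, 2013.

\bibitem{Ito}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and
Y.~Uno.
\newblock On the complexity of reconfiguration problems.
\newblock \emph{Theoretical Computer Science}, 412(12--14):1054--1065, 2011.

\bibitem{Muehlenthaler}
M.~M\"uhlenthaler.
\newblock Degree-constrained subgraph reconfiguration is in P.
\newblock In \emph{Proc.\ MFCS 2015}, LNCS 9235, pages 505--516, 2015.
\newblock arXiv:1508.01372.

\bibitem{Nishimura}
N.~Nishimura.
\newblock Introduction to reconfiguration.
\newblock \emph{Algorithms}, 11(4):52, 2018.

\bibitem{Shiloach}
Y.~Shiloach.
\newblock Another look at the degree constrained subgraph problem.
\newblock \emph{Information Processing Letters}, 12(2):89--92, 1981.

\end{thebibliography}

\end{document}
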